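\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Equivariant quantization for forms]{An Elementary Proof of the
Projectively Equivariant Quantization for Operators Acting on Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\proj}{\mathit{sl}_{n+1}}
\newcommand{\dxi}[1]{\partial_{\xi_{#1}}}
\newcommand{\eval}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boniver, Hansoul, Mathonet and
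Poncin: the differential operators from $p$-forms to functions admit a unique
projectively equivariant quantization, given by an explicit formula.

Existence, uniqueness and the formula all come from one identity, which
expresses the Lie derivative along a quadratic projective vector field through
Lie derivatives along linear ones. No Casimir operator and no representation
theory are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D_p$ be the space of linear differential operators that send the
$p$-forms of an $n$-dimensional manifold to functions, and let $\Sy_p$ be the
graded space of their principal symbols. Vector fields act on both spaces by
Lie derivatives. A flat projective structure singles out, locally, a Lie
algebra $\proj$ of vector fields. A \emph{projectively equivariant
quantization} assigns to each symbol an operator with that principal symbol, in
a way that is linear and commutes with $\proj$.

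This notion is due to P.~Lecomte and V.~Ovsienko~\cite{LO}, who treated
operators on densities. They checked the equivariance of a series in the
divergence operator, and they derived uniqueness from the eigenvalues of the
Casimir operator.

For $\D_p$, existence, uniqueness and an explicit formula were obtained by
F.~Boniver, S.~Hansoul, P.~Mathonet and N.~Poncin~\cite[Theorem~4]{BHMP}. Their
proof computes the Casimir operator of $\Sy_p$ from the representation theory
of $\mathit{sl}(n,\R)$, computes the Casimir operator of $\D_p$ from a general
formula for the Lie derivative of an operator, and matches the eigenvectors of
the two by the criterion of~\cite{DLO}. Existence was later extended to curved
structures, first for forms~\cite{Han1} and then for general tensor
bundles~\cite{Han2,MR,CS}. These constructions work on auxiliary bundles
(Thomas--Whitehead, Cartan or tractor bundles), and the general ones again rely
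on Casimir operators.

In this paper, we prove the theorem of~\cite{BHMP}, formula included, from a
single consequence of the Leibniz rule. If $\E$ is the Euler field, then on
contravariant tensor fields with $m$ indices,
\[
L_{x^i\E}\,u=\sum_j L_{x^i\partial_j}(x^ju)-(n+m)\,x^iu .
\]
Applied to an equivariant map that lowers the degree, this identity gives a
homogeneous linear system with a dominant diagonal, whence uniqueness. Applied
to the powers of the divergence, it gives the coefficients of the quantization
on the kernel of the Koszul differential. The remaining symbols are reached by
composing with the de~Rham differential. As in~\cite{BHMP}, uniqueness holds
among all linear maps, with no locality or continuity assumption on $\R^n$.

Several ingredients come from earlier work. The series in the divergence with a
two-term recursion, and the use of the Euler field to compare degrees at a
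point, are taken from~\cite{LO}. The Koszul decomposition of the symbols is
that of~\cite{BHMP}, where the commutation of the quantization with $\delta^*$
is noticed as a consequence of the formula; here it serves to halve the proof.
The matrix $(\rho^i_j)$ of Lemma~\ref{lem.key} also governs the irreducibility
of modules of polynomial tensor fields, which is studied in~\cite{ZX} through
characteristic identities. We only need the classical argument on dominant
diagonals~\cite{Tau}. No result of these papers is used below. We do not
revisit the classification of invariant maps that~\cite{BHMP} derives from the
theorem.

Section~\ref{sec.def} fixes the notations. Section~\ref{sec.quant} contains the
proof over an open subset of $\R^n$ (see Theorem~\ref{thm.main}), and
Section~\ref{sec.man} carries the result over to manifolds.

\section{Definitions and notations}\label{sec.def}

Until Section~\ref{sec.man}, we work over an open subset $U$ of $\R^n$, with
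$n\geq1$. We write $(e_j)$ for the canonical basis of $\R^n$, $\partial_j$ for
$\partial/\partial x^j$, and $\E=\sum_jx^j\partial_j$.

\subsection{Tensor fields and differential operators}
Let $\rho^i_j$ be the natural action on tensors of the matrix that maps $e_i$
to $e_j$ and the other basis vectors to $0$. The Lie derivative of a tensor
field $u$ is
\begin{equation}\label{eq.lie}
L_Xu=\sum_jX^j\partial_ju-\sum_{i,j}(\partial_iX^j)\,\rho^i_ju .
\end{equation}
The operator $\sum_j\rho^j_j$ multiplies a tensor by its \emph{weight}, the
number of its contravariant indices minus the number of its covariant ones.
Thus $p$-forms have weight $-p$.

The operators of order at most $k$ from $p$-forms to functions make up the
space $\D^k_p$, with $\D^{-1}_p=0$. Vector fields act on
$\D_p=\bigcup_k\D^k_p$ by $\Lie_XD=L_X\circ D-D\circ L_X$.

\subsection{Symbols}
We view $W^k_p=\wedge^p\R^n\otimes S^k\R^n$ as the space of
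$\wedge^p\R^n$-valued homogeneous polynomials of degree $k$ in
$\xi_1,\dots,\xi_n$. It is zero if $k<0$ or $p\notin\{0,\dots,n\}$. If
$\iota^i$ is the contraction with $dx^i$, then on $W^k_p$,
\[
\rho^i_j=\xi_j\dxi i+e_j\wedge\iota^i .
\]
The symbols of degree $k$ are the elements of $\Sy^k_p=C^\infty(U,W^k_p)$. They
are tensor fields of weight $k+p$. We set $\Sy_p=\bigoplus_k\Sy^k_p$ and define
a bijection $\Op:\Sy_p\to\D_p$ by
\[
\Op\Big(\sum_\alpha A_\alpha(x)\,\xi^\alpha\Big)\,\omega
=\sum_\alpha(\partial^\alpha\omega)(A_\alpha).
\]
Suppose that $0\in U$. For $w\in W^k_p$, let $\eval{w,\omega}$ be the value of
$\Op(w)\omega$ at $0$, so that $(\Op(u)\omega)(0)=\eval{u(0),\omega}$ for every
symbol $u$. The Leibniz rule, together with
$L_{x^i\partial_j}\omega=x^i\partial_j\omega+dx^i\wedge i_{\partial_j}\omega$,
gives
\begin{equation}\label{eq.pair}
\eval{w,x^j\omega}=\eval{\dxi jw,\omega},\qquad
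\eval{w,L_{x^i\partial_j}\omega}=\eval{\rho^i_jw,\omega}.
\end{equation}

\subsection{Equivariant quantization maps}\label{subsec.quant}
The algebra $\proj$ is spanned by the affine vector fields $\partial_j$,
$x^i\partial_j$ and the quadratic ones $x^i\E$. A \emph{quantization map} is a
linear map $\Q:\Sy_p\to\D_p$ such that $\Q(u)-\Op(u)\in\D^{k-1}_p$ for all $k$
and all $u\in\Sy^k_p$. By induction on the order, it is bijective. Its inverse
is the corresponding \emph{symbol map}. We call $\Q$ \emph{equivariant} if
$\Q\circ L_X=\Lie_X\circ\Q$ for all $X\in\proj$.

The map $\Op$ does not depend on the choice of affine coordinates, so it
satisfies this relation for affine $X$. The algebra $\proj$ does not depend on
that choice either, since a translation changes $x^i\E$ by an affine field.
\emph{To prove an equality at a point of $U$, we may therefore take that point
as the origin.}

\section{The projectively equivariant quantization map}\label{sec.quant}

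\subsection{Koszul differentials and divergence}
We use three operators on symbols:
\[
\delta=\sum_je_j\wedge\dxi j,\qquad
\delta^*=\sum_j\xi_j\iota^j,\qquad
\Div=\sum_j\partial_j\dxi j .
\]
The first two act on the values and commute with every $\rho^i_j$, hence with
every $L_X$. The third does not depend on the choice of affine coordinates,
hence commutes with $L_X$ for affine $X$. The definitions give at once
$\Op(\delta^*u)=\Op(u)\circ d$ and, on $\Sy^k_p$,
\begin{gather*}
\delta^2=(\delta^*)^2=0,\qquad
\delta\delta^*+\delta^*\delta=(k+p)\,\mathrm{id},\\
\delta\,\Div=\Div\,\delta,\qquad
\delta\iota^i+\iota^i\delta=\dxi i .
\end{gather*}
Let $\A^k_p$ be the kernel of $\delta$ in $\Sy^k_p$. It is stable under every
$L_X$, and $\Div$ maps it into $\A^{k-1}_p$. Moreover,
\begin{equation}\label{eq.dec}
\Sy^k_p=\A^k_p+\delta^*\A^{k-1}_{p+1},
\end{equation}
because $(k+p)u=\delta\delta^*u+\delta^*\delta u$ and $\Sy^0_0=\A^0_0$.
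Finally, if $w\in W^r_p$ and $\delta w=0$, then
\begin{equation}\label{eq.rho}
\sum_j\rho^i_j\dxi jw
=\sum_j\xi_j\dxi j\dxi iw+\delta\iota^iw
=(r-1)\,\dxi iw+\dxi iw=r\,\dxi iw .
\end{equation}

\subsection{Quadratic vector fields in terms of linear ones}

\begin{lem}\label{lem.key}
For a tensor field $u$ of weight $m$,
\begin{equation}\label{eq.key}
L_{x^i\E}\,u=\sum_jx^jL_{x^i\partial_j}u-m\,x^iu
=\sum_jL_{x^i\partial_j}(x^ju)-(n+m)\,x^iu .
\end{equation}
Consequently, if $0\in U$ and if a linear map $T:\Sy^k_p\to\Sy^l_q$ commutes
with the linear vector fields, then
\begin{equation}\label{eq.T}
-T(L_{x^i\E}\,u)(0)=(n+k+p)\,T(x^iu)(0)+\sum_j\rho^i_j\,T(x^ju)(0).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq.lie}, we have $L_{x^i\partial_j}=x^i\partial_j-\rho^i_j$ and
\[
L_{x^i\E}=\sum_jx^j(x^i\partial_j-\rho^i_j)-m\,x^i .
\]
This is the first equality in~\eqref{eq.key}. The second follows from
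$L_{x^i\partial_j}(x^ju)=x^jL_{x^i\partial_j}u+x^iu$. To get~\eqref{eq.T},
apply $T$, move it past $L_{x^i\partial_j}$, and note that
$(L_{x^i\partial_j}s)(0)=-\rho^i_js(0)$ for every tensor field $s$.
\end{proof}

\subsection{Uniqueness and existence}
We apply~\eqref{eq.T} twice. Proposition~\ref{pro.uni} takes for $T$ an
equivariant map, and Proposition~\ref{pro.ex} takes for $T$ a power of $\Div$.
Theorem~\ref{thm.main} combines the two.

\begin{prop}\label{pro.uni}
If $l+q<k+p$, every linear map $T:\Sy^k_p\to\Sy^l_q$ that commutes with $\proj$
is zero.
\end{prop}

\begin{proof}
It is enough to show that $T(u)(0)=0$ for all $u$, assuming $0\in U$. Put
$r=l+q$, and regard the $w^i=T(x^iu)(0)$ as elements of $(\R^n)^{\otimes r}$.
The field $x^i\E$ vanishes at $0$ together with its first derivatives, so the
left side of~\eqref{eq.T}, which equals $-(L_{x^i\E}T(u))(0)$, is zero. In
components, \eqref{eq.T} thus reads
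\[
(n+k+p)\,(w^i)^{j_1\dots j_r}
=-\sum_{s=1}^r(w^{j_s})^{j_1\dots j_{s-1}\,i\,j_{s+1}\dots j_r}.
\]
If $\mu$ is the largest absolute value of a component of $w^1,\dots,w^n$, we
get $(n+k+p)\mu\leq r\mu$, and so $\mu=0$. Therefore $T(x^iu)(0)=0$ for all $i$
and all $u$.

Now $L_\E u=\sum_jx^j\partial_ju-(k+p)u$. By what we have just proved, applied
to the symbols $\partial_ju$, the value of $T(L_\E u)$ at $0$ is
$-(k+p)\,T(u)(0)$. The value of $L_\E T(u)$ at $0$ is $-r\,T(u)(0)$. These are
equal and $r\neq k+p$, so $T(u)(0)=0$.
\end{proof}

For given $k$ and $p$, and for $1\leq l\leq k$, we introduce the positive
integers
\[
a_l=l\,(2k+n+p+1-l),\qquad b_l=l\,(2k+n+p-l).
\]

\begin{prop}\label{pro.ex}
Define $c_0=1$ and $a_lc_l=(k+p+1-l)\,c_{l-1}$ for $1\leq l\leq k$. Then the map
\[
R:\A^k_p\to\D^k_p:\ u\mapsto\sum_{l=0}^kc_l\,\Op(\Div^lu)
\]
commutes with $\proj$.
\end{prop}

\begin{proof}
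Like $\Op$ and $\Div$, the map $R$ commutes with the affine fields. By
Subsection~\ref{subsec.quant}, it remains to compare the functions
$R(L_Xu)\omega$ and $(\Lie_XR(u))\omega$ at $0$, for $X=x^i\E$ and any $p$-form
$\omega$. Put $w_l=(\Div^lu)(0)$. Then $w_l\in W^{k-l}_p$ and $\delta w_l=0$, so
that~\eqref{eq.rho} applies to $w_l$ with $r=k-l$.

The commutator $[\Div,x^j]=\dxi j$ commutes with $\Div$. Hence, for $l\geq1$,
we have $\Div^l(x^ju)(0)=l\,\dxi jw_{l-1}$, and~\eqref{eq.T} with $T=\Div^l$
gives
\[
-\Div^l(L_Xu)(0)=l\,\big((n+k+p)+(k-l+1)\big)\,\dxi iw_{l-1}
=a_l\,\dxi iw_{l-1}.
\]
Since $(L_Xu)(0)=0$, we obtain
\begin{equation}\label{eq.left}
\big(R(L_Xu)\,\omega\big)(0)
=-\sum_{l=1}^ka_lc_l\,\eval{\dxi iw_{l-1},\omega}.
\end{equation}

On the other hand, the first equality in~\eqref{eq.key}, with $m=-p$,
and~\eqref{eq.pair} give
\[
\eval{w_l,L_X\omega}
=\Big\langle\sum_j\rho^i_j\dxi jw_l+p\,\dxi iw_l,\ \omega\Big\rangle
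=(k+p-l)\,\eval{\dxi iw_l,\omega}.
\]
As $X(0)=0$, the term $L_X(R(u)\omega)$ vanishes at $0$. Therefore
\begin{equation}\label{eq.right}
\big((\Lie_XR(u))\,\omega\big)(0)
=-\sum_{l=0}^k(k+p-l)\,c_l\,\eval{\dxi iw_l,\omega}.
\end{equation}
The last term is zero, because $w_k$ does not depend on $\xi$. The recursion
for $c_l$ says that the remaining terms of~\eqref{eq.right} are those
of~\eqref{eq.left}.
\end{proof}

\begin{thm}\label{thm.main}
There is exactly one equivariant quantization map $\Q:\Sy_p\to\D_p$. For
$u\in\Sy^k_p$, it is given by
\begin{equation}\label{eq.Q}
\Q(u)=\Op\bigg(u
+\sum_{l=1}^k\frac{(\delta\,\Div\,\delta^*)^lu}{a_1\cdots a_l}
+\sum_{l=1}^k\frac{(\delta^*\,\Div\,\delta)^lu}{b_1\cdots b_l}\bigg).
\end{equation}
\end{thm}

\begin{proof}
Formula~\eqref{eq.Q} defines a quantization map. We check its equivariance on
the two terms of~\eqref{eq.dec}.

Let $u\in\A^k_p$. The second sum in~\eqref{eq.Q} vanishes. On $\A^r_p$, we have
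$\delta\,\Div\,\delta^*=\Div\,\delta\delta^*=(r+p)\,\Div$, so the $l$-th term of
the first sum is $c_l\,\Div^lu$. Thus $\Q=R$ on $\A^k_p$, and
Proposition~\ref{pro.ex} applies.

Let $u=\delta^*v$, with $v\in\A^{k-1}_{p+1}$. Now the first sum vanishes, and
\[
(\delta^*\,\Div\,\delta)^l\,\delta^*v=\delta^*(\delta\,\Div\,\delta^*)^lv,
\]
which is zero for $l=k$. The numbers $b_l$ of the pair $(k,p)$ are the numbers
$a_l$ of the pair $(k-1,p+1)$. Hence
\[
\Q(\delta^*v)=R(v)\circ d .
\]
Since $d$ and $\delta^*$ commute with Lie derivatives,
Proposition~\ref{pro.ex} gives, for $X\in\proj$,
\[
\Q(L_Xu)=R(L_Xv)\circ d=(\Lie_XR(v))\circ d=\Lie_X\Q(u).
\]

Let $\Q'$ be another equivariant quantization map. Then
$\Q^{-1}\circ\Q'-\mathrm{id}$ commutes with $\proj$ and maps $\Sy^k_p$ into
$\bigoplus_{l<k}\Sy^l_p$. Each of its components is zero by
Proposition~\ref{pro.uni}, so $\Q'=\Q$.
\end{proof}

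\begin{rem}
Formula~\eqref{eq.Q} is the one in~\cite[Theorem~4]{BHMP}. There, $\Op$ is
implicit, $\Div$ is written $(\eta\partial)$, and the denominators are
expressed through $\alpha^k_p=\frac{(k+n+1)(k+p)}{n+1}$ and
$\beta^k_p=\frac{(k+n)(k+p)}{n+1}$. One has
\[
a_l=(n+1)(\alpha^k_p-\alpha^{k-l}_p),\qquad
b_l=(n+1)(\beta^k_p-\beta^{k-l}_p).
\]
\end{rem}

\section{Manifolds with a flat projective structure}\label{sec.man}

Let $M$ carry an atlas whose transition maps are locally projective
transformations. In general, $\proj$ is only defined chart by chart. A
quantization map of $M$ is then called \emph{projectively equivariant} if it is
local and if its restriction to each chart domain is equivariant.

\begin{cor}
The manifold $M$ has exactly one projectively equivariant quantization map
$\Sy_p(M)\to\D_p(M)$. It is given by~\eqref{eq.Q} in every chart of the atlas.
\end{cor}

\begin{proof}
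Projective transformations preserve $\proj$. Over a connected component of the
overlap of two charts, the two local maps~\eqref{eq.Q} are thus equivariant for
the same algebra, and they agree by Theorem~\ref{thm.main}. Being differential
operators, the local maps glue together. Uniqueness holds in each chart by the
same theorem.
\end{proof}

\begin{rem}
Suppose that the structure is pulled back by a local diffeomorphism
$\varphi:M\to\R\PP^n$, so that $\proj$ acts on the whole of $M$. Then
uniqueness holds without assuming locality, because Proposition~\ref{pro.uni}
remains true over $M$. Indeed, fix $z\in M$ and cover $\R\PP^n$ by finitely many
affine charts $V$ with origin $\varphi(z)$. By a partition of unity, it suffices
to prove $T(u)(z)=0$ when the support of $u$ lies in one of the sets
$\varphi^{-1}(V)$. Such symbols form a space stable under $x^j$, $\partial_j$
and $\proj$, so the proofs of Lemma~\ref{lem.key} and
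Proposition~\ref{pro.uni} apply unchanged.
\end{rem}

\end{document}
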